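# A short coupling proof of the quantitative free multiplicative central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banna, Gilliers and Tseng obtained Wasserstein rates in the free multiplicative central limit theorem by a Fourier–Lindeberg method. We give a much shorter proof: group the factors into blocks, replace each block by its linear part, and couple that part with a semicircular variable. The hypotheses are weaker and the rates are better. For smooth $g$ we get $n^{-1/4}$ in $W_1$ and $W_2$, in place of $n^{-1/10}$ and $n^{-1/12}$. We also show by counterexamples that the original statement needs two corrections.

## 1. Results

We work in a tracial $W^*$-probability space $(\mathcal A,\varphi)$ and allow unbounded affiliated operators. Write $|u|=(u^*u)^{1/2}$ and $\|u\|_p=\varphi(|u|^p)^{1/p}$. Inside a Wasserstein distance $W_r$, a self-adjoint operator stands for its law.

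Let $x_1,x_2,\dots$ be free, self-adjoint and centered, with common variance $\sigma^2>0$. They need not be identically distributed. For $g:\mathbb R\to\mathbb C$ put
$$\pi_n=g(x_1/\sqrt n)\cdots g(x_n/\sqrt n).$$
The free multiplicative semicircular law $\lambda_v$, with parameter $\sqrt v$, is the compactly supported law on $[0,\infty)$ with $S$-transform $e^{-4v(z+1/2)}$ [BV]. Let $\nu_v$ be its image under the square root, and let $\theta\nu_v$ denote the dilation of $\nu_v$ by $\theta>0$.

### The known result

Qualitative limit theorems for free products were proved in [BP, BW, CG], and the limit law was described in [Ho]. To our knowledge, the only previous proof of rates in this setting is that of Banna, Gilliers and Tseng [BGT, Theorem 1.1].

Fix $\alpha,\gamma\in(0,1]$. On the interval with endpoints $0$ and $\alpha t$, let $K(t)$ be the Lipschitz constant of $g$, and let $H(t)$ be the $\gamma$-Hölder constant of $g''$. Their hypotheses are, for some $\varepsilon>0$:

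- **(H1)** $g\in C^{2,\gamma}(\mathbb R)$, $g(0)=1$, and $g'(0)=g''(0)\in\mathbb R\setminus\{0\}$;
- **(H2)** $\sup_i\|K(x_i)\|_{4+\varepsilon}<\infty$ and $\sup_i\|H(x_i)\|_{2+\varepsilon}<\infty$;
- **(H3)** $\varphi(g(x_i/\sqrt n))\ge1$;
- **(H4)** $\sup_i\|x_i\|_{6+\varepsilon}<\infty$.

Put $a=g'(0)$, $b=g''(0)$ and $v=a^2\sigma^2$. Their stated conclusion is that, with $\nu=\nu_v$ and constants "depending merely on the moments",
$$W_r(|\pi_n|,\nu)\le C\,\bigl(1+\|\pi_n\|_{8\vee(r+1)}\bigr)^{6/r}\,n^{-\beta(r)}.\tag{1}$$
The exponents are as follows. In two cases their bound has an additional logarithmic factor.

| $r$ | $\beta(r)$ |
|---|---|
| $r=1$ | $\min\{\gamma/8,\ 1/10\}$ |
| $1<r<2$ | $\min\{\gamma/(2r^2+2r+4),\ 1/(2r^2+2r+8)\}$ |
| $r=2$ | $\min\{\gamma/8,\ 1/12\}$ |
| $2<r<4$ | $\min\{\gamma/(2r^2+4r),\ 1/(2r^2+2r+8)\}$ |
| $r\ge4$ | $\gamma/(12r)$ |

This statement needs two corrections, both justified by counterexamples in Section 5.

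1. The limit is in general a dilation of $\nu_v$:
$$\nu=\theta\nu_v,\qquad \theta=\exp\bigl(\tfrac12\sigma^2(\operatorname{Re}b-a^2)\bigr).\tag{2}$$
We have $\theta=1$ when $a=b=1$, as in both examples of [BGT]. From now on $\nu$ means (2), also in (1).
2. For $r>33/5$, inequality (1) can fail under (H1)–(H4) alone, even when $\theta=1$. One must change the normalizing factor or let $C$ depend on higher moments. We prove both versions.

### What is new

Put $\delta=\min\{\gamma/2,\,1/4\}$, so that $\delta\ge\gamma/4$.

**Theorem 1.** *Let $a\in\mathbb R\setminus\{0\}$, $b\in\mathbb C$ and $M<\infty$. There are $C$ and $n_0$, depending only on $a,b,\gamma,\sigma,M$, with the following property. Suppose that $n\ge n_0$, that $g$ is Borel with*
$$|g(u)-1-au-\tfrac12bu^2|\le M|u|^{2+\gamma}\qquad(|u|\le1),\tag{3}$$
*and that for all $i\le n$*
$$\varphi(x_i^4)\le M,\qquad \varphi\bigl(|g(x_i/\sqrt n)|^2\,\mathbf 1_{|x_i|>\sqrt n}\bigr)\le Mn^{-3/2}.\tag{4}$$
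*Then $W_2(|\pi_n|,\nu)\le Cn^{-\delta}$.*

The theorem of [BGT] then follows from Hölder's inequality.

**Theorem 2.** *Assume (3), $\sup_i\|x_i\|_6<\infty$ and $\sup_i\|K(x_i)\|_4<\infty$. (These follow from (H1), (H2) and (H4).) For all large $n$ we have $W_r(|\pi_n|,\nu)\le Cn^{-\delta}$ when $1\le r\le2$, and*
$$W_r(|\pi_n|,\nu)^r\le C\,(1+\|\pi_n\|_p)^{\frac{p(r-2)}{p-2}}\;n^{-2\delta\frac{p-r}{p-2}}\qquad(2<r<p<\infty).\tag{5}$$
*The constants depend only on $r,p,a,b,\alpha,\gamma,\sigma$ and the assumed bounds. Moreover:*

- **(i)** *Inequality (1) holds for $1\le r\le13/2$.*
- **(ii)** *For every $r\ge1$, $\;W_r(|\pi_n|,\nu)\le C\,(1+\|\pi_n\|_{8\vee(6r/5)})\,n^{-\beta(r)}$.*
- **(iii)** *For every $r\ge1$, inequality (1) holds, even without the normalizing factor, if $C$ may also depend on $\sup_i\|x_iK(x_i)\|_p$, assumed finite, for one even integer $p\ge8\vee(6r/5)$. Under (H1), a bound on $\sup_i\|x_i\|_{3p}$ suffices.*

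Thus every rate in the table is recovered, with no logarithms, no use of (H3) and no condition on $H$. In the range $13/2<r\le33/5$ we prove (ii) and (iii), but we do not decide whether the second correction is needed there. The exponent $\delta$ in Theorem 1 is optimal when $\gamma\le1/2$ (Section 5).

### Method and credit

The proof in [BGT] combines a third-order Duhamel expansion, matrix-valued free cumulants, a case analysis over $NC(4)$, Fourier estimates for smoothed Zolotarev test functions, and Rio's inequality. We need none of these. In $L^2$, an ordered product of free variables behaves like a product of independent scalar variables. This reduces the problem to the additive central limit theorem, for which we include a short proof.

Blocking followed by quantile coupling is a classical device in strong approximation [CR]. Products of factors $1+(\text{increment})$ also approximate free multiplicative Brownian motion in [DHH+].

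For bounded identically distributed summands, the rate in Lemma 4 below is in [CFM]. It rests there on the free Stein kernels of Fathi and Nelson [FN] and on an inequality of Cébron [C]. We use the explicit kernel that [CFM] attributes to Peccati and Speicher. We replace Cébron's semigroup argument by a monotone transport argument, in the spirit of Ledoux and Popescu [LP].

We quote the following standard facts. None of them is a limit theorem.

- **(F1)** If $\xi,\xi'$ are free and self-adjoint and $\operatorname{Im}z>0$, then the conditional expectation of $(z-\xi-\xi')^{-1}$ onto $W^*(\xi)$ is $(\omega-\xi)^{-1}$ for some scalar $\omega$ with $\operatorname{Im}\omega>0$ [B2].
- **(F2)** A free additive convolution with a nondegenerate semicircle law has no atoms [B1].
- **(F3)** For bounded nonzero free $h,h'\ge0$, the $S$-transform of $h^{1/2}h'h^{1/2}$ is $S_hS_{h'}$. The free cumulant series $\sum_k\kappa_k(h)z^k$ is the compositional inverse of $zS_h(z)$ [NS, Lecture 18].
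- **(F4)** For bounded free $h,Z$, we have $\varphi((hZ)^k)=\sum_{P\in NC(k)}\kappa_P(h)\,\varphi_{\mathrm{Kr}(P)}(Z)$, where $\mathrm{Kr}$ is the Kreweras complement [NS, Theorem 14.4]. This is needed only for the moment bound in part (iii).

## 2. Two lemmas

We first recall the Hoffman–Wielandt–Mirsky inequality:
$$W_2(|u|,|u'|)\le\|u-u'\|_2\qquad(u,u'\in L^2).\tag{6}$$
For self-adjoint $u,u'$, the measure $E\times F\mapsto\varphi(\mathbf 1_E(u)\mathbf 1_F(u'))$ is a coupling of their laws with quadratic cost $\|u-u'\|_2^2$. Taking absolute values does not increase the cost. In general, apply this to $\begin{pmatrix}0&u\\u^*&0\end{pmatrix}$ and its analogue for $u'$, with the normalized trace.

For a tuple $y=(y_1,\dots,y_m)$, write $\Pi(y)=(1+y_1)\cdots(1+y_m)$.

**Lemma 3 (products).** *Let $\mathcal A_1,\dots,\mathcal A_m$ be free von Neumann subalgebras. Let $y_j,z_j\in L^2(\mathcal A_j)$ be centered, with $\sum\|y_j\|_2^2\le t$ and $\sum\|z_j\|_2^2\le t$. Then $\varphi(\Pi(y))=1$, and*
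$$\|\Pi(y)-1\|_2^2\le e^t-1,\qquad \Bigl\|\Pi(y)-1-\sum_j y_j\Bigr\|_2^2\le e^t-1-t,\tag{7}$$
$$\|\Pi(y)-\Pi(z)\|_2^2\le2e^{3t}\sum_j\|y_j-z_j\|_2^2.\tag{8}$$

*Proof.* Let $u,u'$ belong to one of two free subalgebras, and $w,w'$ to the other. Traciality and freeness give
$$\langle uw,u'w'\rangle=\varphi(u^*u'\cdot w'w^*)=\langle u,u'\rangle\langle w,w'\rangle.\tag{9}$$
This extends from bounded elements to $L^2$ by density, since multiplication is continuous in measure.

By (9), the ordered products $y_I=\prod_{j\in I}y_j$, for $I\subseteq\{1,\dots,m\}$, are pairwise orthogonal, and $\|y_I\|_2^2=\prod_{j\in I}\|y_j\|_2^2$. Hence $\sum_{|I|=k}\|y_I\|_2^2\le t^k/k!$. Since $\Pi(y)=\sum_Iy_I$, we get $\varphi(\Pi(y))=1$ and (7).

Let $\Pi_j$ denote the product of the first $j$ factors, and put $D_j=\Pi_j(y)-\Pi_j(z)$. Then $D_0=0$ and
$$D_j=D_{j-1}+\bigl[D_{j-1}y_j+\Pi_{j-1}(z)(y_j-z_j)\bigr].$$
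By (9) the bracket is orthogonal to $D_{j-1}$, and
$$\|D_j\|_2^2\le(1+2\|y_j\|_2^2)\,\|D_{j-1}\|_2^2+2e^t\|y_j-z_j\|_2^2.$$
Iterating gives (8). ∎

Let $\mathrm{sc}_t$ be the centered semicircle law of variance $t$.

**Lemma 4 (sums).** *Let $\xi_1,\dots,\xi_k\in L^4$ be free, self-adjoint and centered. Suppose that $S=\sum\xi_i$ has variance $t>0$. Then*
$$W_2(S,\mathrm{sc}_t)^2\le\frac1t\sum_i\varphi(\xi_i^4).$$

*Proof.* Both sides are continuous in the $\xi_i$ for the $L^4$ norm. By truncating and recentering, we may assume that the $\xi_i$ are bounded. By adding an arbitrarily small free semicircular summand and using (F2), we may assume that the law $\mu$ of $S$ has no atoms. By scaling, we may take $t=1$.

*An integration by parts formula.* Let $R=(z-S)^{-1}$ with $\operatorname{Im}z>0$. For each $i$, (F1) gives a scalar $\omega$ with
$$\omega\varphi(R)-\varphi(\xi_iR)=1,\qquad \omega\varphi(\xi_iR)-\varphi(\xi_i^2R)=\varphi(\xi_i)=0.$$
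Put $A_i=\frac12(\xi_i\otimes1-1\otimes\xi_i)^2\ge0$. Eliminating $\omega$ yields
$$\varphi(\xi_iR)=\varphi(\xi_i^2R)\varphi(R)-\varphi(\xi_iR)^2=(\varphi\otimes\varphi)\bigl(A_i(R\otimes R)\bigr).\tag{10}$$
The element $A_i$ has mean $\varphi(\xi_i^2)$ and variance $\frac12\bigl(\varphi(\xi_i^4)+\varphi(\xi_i^2)^2\bigr)\le\varphi(\xi_i^4)$. Distinct $A_i$ are uncorrelated, because $\varphi(\xi_i^p\xi_j^q)=\varphi(\xi_i^p)\varphi(\xi_j^q)$ for $i\ne j$.

Let $w$ be the conditional expectation of $\sum A_i$ onto $W^*(S)\,\bar\otimes\,W^*(S)=L^\infty(\mu\otimes\mu)$. Regard $w$ as a function of two independent classical random variables $U,U'$ with law $\mu$. Then
$$w\ge0,\qquad \mathbb Ew=1,\qquad \mathbb E(w-1)^2\le\sum_i\varphi(\xi_i^4).$$
Summing (10) over $i$ gives
$$\mathbb E[Uf(U)]=\mathbb E\Bigl[w\,\frac{f(U)-f(U')}{U-U'}\Bigr]\tag{11}$$
for $f(s)=(z-s)^{-1}$. Expanding in $1/z$ gives (11) for polynomials, and hence for all $f\in C^1$.

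If $f$ is only bounded and nondecreasing, then (11) holds with "$\ge$". Indeed, the mollifications of $f$ are nondecreasing and converge to $f$ off a countable set, which is $\mu$-null. Use dominated convergence on the left and Fatou's lemma on the right.

The same statements hold for $\mathrm{sc}_1$ with $w=1$, because its Cauchy transform satisfies $zG(z)-1=G(z)^2$.

*The coupling.* Let $(U,V)$ be the monotone coupling of $\mu$ and $\mathrm{sc}_1$, and let $(U',V')$ be an independent copy. Both laws are atomless, so each of $U,V$ is a bounded nondecreasing function of the other. Thus $q=(V-V')/(U-U')$ lies in $(0,\infty)$ almost surely. The inequality just proved, applied to each of the two laws, gives
$$\mathbb E[UV]\ge\mathbb E[wq],\qquad \mathbb E[UV]\ge\mathbb E[1/q].$$
Since $wq+1/q\ge2\sqrt w$, we get $\mathbb E[UV]\ge\mathbb E\sqrt w$. Therefore
$$\mathbb E(U-V)^2\le2-2\,\mathbb E\sqrt w=\mathbb E(\sqrt w-1)^2\le\mathbb E(w-1)^2\le\sum_i\varphi(\xi_i^4).\qquad∎$$

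## 3. Proof of Theorem 1

All constants in this section depend only on $a,b,\gamma,\sigma,M$. Put
$$X_i=g(x_i/\sqrt n),\qquad m_i=\varphi(X_i),\qquad \xi_i=ax_i/\sqrt n,\qquad c=b\sigma^2/2.$$

**Step 1: linearize each factor.** Let $\rho(u)=g(u)-1-au-\frac12bu^2$. For $|u|\le1$ we have $|\rho(u)|\le M|u|^{2+\gamma}$, and hence $|\rho(u)|^2\le M^2u^4$. For $|u|>1$ we have $|\rho(u)|+|\rho(u)|^2\le C(|g(u)|^2+u^4)$. So (4) gives
$$\|\rho(x_i/\sqrt n)\|_1\le Cn^{-1-\gamma/2},\qquad \|\rho(x_i/\sqrt n)\|_2^2\le Cn^{-3/2}.$$
Consequently
$$m_i=1+c/n+O(n^{-1-\gamma/2}),\qquad \|X_i-1-\xi_i\|_2\le Cn^{-3/4}.\tag{12}$$

For large $n$, the elements $y_i=X_i/m_i-1$ are therefore well defined and centered, with $\|y_i-\xi_i\|_2^2\le Cn^{-3/2}$. Since $\sum\|\xi_i\|_2^2=v$, Lemma 3 gives $\|\Pi(y)\|_2\le C$ and $\|\Pi(y)-\Pi(\xi)\|_2\le Cn^{-1/4}$. Also $\pi_n=m_1\cdots m_n\,\Pi(y)$, and $m_1\cdots m_n=e^c+O(n^{-\gamma/2})$. Hence
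$$\|e^{-c}\pi_n-\Pi(\xi)\|_2\le Cn^{-\delta}.\tag{13}$$

**Step 2: linearize each block.** Split $\{1,\dots,n\}$ into consecutive nonempty intervals $I_1,\dots,I_m$, depending only on $n$, with $m\le2\sqrt n$ and $|I_j|\le2\sqrt n$. Put
$$P_j=\prod_{i\in I_j}(1+\xi_i),\qquad S_j=\sum_{i\in I_j}\xi_i,\qquad t_j=\varphi(S_j^2)=v|I_j|/n.$$
By Lemma 3, $P_j-1$ is centered, $\|P_j-1\|_2^2\le Ct_j$, and $\|P_j-1-S_j\|_2^2\le Ct_j^2\le C/n$. Different blocks generate free subalgebras, and $\Pi(\xi)=P_1\cdots P_m$. So (8), applied to the pairs $(P_j-1,S_j)$, gives
$$\|\Pi(\xi)-\Pi(S)\|_2^2\le Cm/n\le Cn^{-1/2}.\tag{14}$$

**Step 3: couple each block sum with a semicircular variable.** By Lemma 4,
$$W_2(S_j,\mathrm{sc}_{t_j})^2\le\frac{|I_j|\,a^4M/n^2}{v|I_j|/n}\le\frac Cn.$$
Take the free product of $m$ copies of $L^\infty[0,1]$. In $L^2$ of the $j$-th copy, realize an optimal classical coupling $(S_j',s_j)$ of the law of $S_j$ with $\mathrm{sc}_{t_j}$. By (8),
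$$\|\Pi(S')-\Pi(s)\|_2^2\le Cm/n\le Cn^{-1/2}.\tag{15}$$
The free families $S$ and $S'$ have the same marginals, so $|\Pi(S)|$ and $|\Pi(S')|$ have the same law. The law $\eta_{n,v}$ of $|\Pi(s)|$ depends only on $n$ and $v$. Combining (13)–(15) with (6) gives
$$W_2\bigl(e^{-\operatorname{Re}c}|\pi_n|,\ \eta_{n,v}\bigr)\le Cn^{-\delta}.\tag{16}$$

**Step 4: apply (16) to the limit law itself.** Put $\tau=4v/n$. Let $h_1,\dots,h_n\ge0$ be free, each with $S$-transform $e^{-\tau z}$. Their common law is a dilation of $\lambda_{v/n}$. Put $Q=h_1^{1/2}\cdots h_n^{1/2}$. By (F3), $|Q|^2$ has $S$-transform $e^{-4vz}$, so $e^v|Q|$ has law exactly $\nu_v$.

The inverse series of $ze^{-\tau z}$ is $z+\tau z^2+\frac32\tau^2z^3+\frac83\tau^3z^4+\cdots$. So $h_i$ has mean $1$, variance $\tau$, and fourth central moment $2\tau^2+\frac83\tau^3$. The variables $x_i'=\sqrt n\,(h_i-1)/2$ are thus centered, with variance $v$ and fourth moment at most $2v^2+11v^3$. Moreover,
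$$Q=g_0(x_1'/\sqrt n)\cdots g_0(x_n'/\sqrt n),\qquad g_0(u)=|1+2u|^{1/2}.$$

The function $g_0$ satisfies (3) with $(a,b,\gamma)=(1,-1,1)$. Condition (4) holds because $g_0(u)^2\le3u^4$ for $|u|>1$. So (16) applies to $Q$, with the same $v$ and with $-v/2$ in place of $c$. Since $e^{v/2}|Q|$ has law $e^{-v/2}\nu_v$, we obtain
$$W_2\bigl(e^{-v/2}\nu_v,\ \eta_{n,v}\bigr)\le Cn^{-1/4}.$$
Combine this with (16) and dilate by $e^{\operatorname{Re}c}$. As $e^{\operatorname{Re}c-v/2}=\theta$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

For $n\ge\alpha^{-2}$, the definition of $K$ gives
$$|g(t/\sqrt n)-1|\le K(t)|t|/\sqrt n.\tag{17}$$
For $|t|>\sqrt n$ this implies $|g(t/\sqrt n)|^2\le(1+K(t))^2|t|^3n^{-3/2}$. By Cauchy–Schwarz, the second quantity in (4) is at most $\|1+K(x_i)\|_4^2\,\|x_i\|_6^3\,n^{-3/2}$. So Theorem 1 applies.

For $r\le2$ we have $W_r\le W_2$ and $\beta(r)\le\gamma/8<\delta$. This proves all the claims in that range.

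Now let $2<r<p$. Let $D$ be the absolute difference of the two coordinates in a $W_2$-optimal coupling of the law of $|\pi_n|$ with $\nu$. Then $\mathbb ED^2\le Cn^{-2\delta}$. Also $\|D\|_p\le\|\pi_n\|_p+C$, since $\nu$ has compact support. Hölder's inequality
$$\mathbb ED^r\le(\mathbb ED^2)^{\frac{p-r}{p-2}}(\mathbb ED^p)^{\frac{r-2}{p-2}}$$
gives (5).

**Parts (i) and (ii).** Suppose $p\ge8\vee(6r/5)$, and recall that $2\delta\ge\gamma/2$.

- For $2<r<4$, we have $\frac{p-r}{p-2}\ge\frac23$ and $r\beta(r)\le\gamma/8$.
- For $r\ge4$, we have $\frac{p-r}{p-2}\ge\frac16$ and $r\beta(r)=\gamma/12$.

In both cases the power of $n$ in (5) is at most $n^{-r\beta(r)}$. The exponent $p(r-2)/(p-2)$ is always at most $r$, which gives (ii). If $r\le13/2$ we may take $p=8$. The exponent is then $4(r-2)/3\le6$, which gives (i).

**Part (iii).** By (ii), it suffices to bound $\|\pi_n\|_p$ uniformly in large $n$, where $p=2k$. Put $h_i=X_iX_i^*$. We claim that
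$$\|\pi_n\|_p^p\le\prod_{i=1}^n\ \sum_{P\in NC(k)}|\kappa_P(h_i)|.\tag{18}$$
Suppose first that the $X_i$ are bounded, and let $Z=|X_1\cdots X_{i-1}|^2$. Hölder's inequality gives $0\le\varphi_{\mathrm{Kr}(P)}(Z)\le\varphi(Z^k)$. So by (F4),
$$\|X_1\cdots X_i\|_p^p=\varphi((h_iZ)^k)\le\|X_1\cdots X_{i-1}\|_p^p\sum_P|\kappa_P(h_i)|,$$
and (18) follows by induction. The unbounded case follows by truncating the $X_i$ and using Fatou's lemma.

By (12), $\kappa_1(h_i)=\|X_i\|_2^2\le1+C/n$. By (17), $\|X_i-1\|_{2k}\le Cn^{-1/2}$, and so $\|h_i-1\|_k\le Cn^{-1/2}$. Hence $\kappa_j(h_i)=\kappa_j(h_i-1)=O(1/n)$ for $2\le j\le k$. Each factor in (18) is therefore at most $1+C/n$, and $\|\pi_n\|_p\le C$.

Finally, (H1) implies $K(t)\le C(1+t^2)$, which gives the last sentence of (iii). ∎

## 5. Examples

These examples are not used in the proofs above.

**The dilation in (2) is necessary.** Take $g(u)=(1+u)^2$, and let $x_i=\pm1$ with equal probabilities. Then (H1)–(H4) hold, with $a=b=2$ and $v=4$. By (9),
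$$\|\pi_n\|_2^2=(1+6/n+1/n^2)^n\to e^6,$$
whereas $\nu_4$ has second moment $e^8$. The true limit is $e^{-1}\nu_4$, by Theorem 1. Each norm $\|\pi_n\|_p$ stays bounded, by Section 4. So (1) with the undilated target $\nu_4$ fails for every $r$.

**Inequality (1) can fail for $r>33/5$.** Put $p=8\vee(r+1)$ and
$$\Delta(q)=\tfrac52r-q-6\bigl(\tfrac52-\tfrac qp\bigr).$$
For $r\le7$ we have $\Delta(6)=\frac52(r-\frac{33}5)>0$, and for $r\ge7$ the quantity $\Delta(6)$ increases with $r$. So we can fix $q\in(6,7)$ with $\Delta(q)>0$.

Let $g(u)=1+u+u^2/2+\psi(u)$, where $\psi\ge0$ is smooth, vanishes on $[-1,1]$, and equals $|u|^{5/2}$ for $|u|\ge2$. Then $a=b=1$, $g\ge1/2$, $g'''$ is bounded, and $K(t)\le C(1+|t|^{3/2})$.

Let $x_n$ be symmetric, with $|x_n|=T_n\ge2$ with probability $T_n^{-q}$. Otherwise let $|x_n|$ equal the constant in $(0,1)$ that makes the variance $1$. Then $\varphi(|x_n|^q)\le2$, so (H1)–(H4) hold with $\gamma=1$ for any choice of the $T_n$.

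Fix $n$ and $x_1,\dots,x_{n-1}$. Then $\pi_n=Lg(x_n/\sqrt n)$, where $L$ and $L^{-1}$ are bounded and do not depend on $T_n$. Hence, as $T_n\to\infty$, we have $\|\pi_n\|_s\asymp T_n^{5/2-q/s}$ for $s=r$ and $s=p$. Since $W_r(|\pi_n|,\nu)\ge\|\pi_n\|_r-C$,
$$\frac{W_r(|\pi_n|,\nu)^r}{(1+\|\pi_n\|_p)^6}\gtrsim T_n^{\Delta(q)}\to\infty.$$
Choosing the $T_n$ inductively, we can make this ratio exceed $n$ for every $n$. The normalized distance in (1) then diverges.

**The exponent $\gamma/2$ cannot be improved.** Take $g(u)=1+u+u^2/2+|u|^{2+\gamma}$, and let $x_i=\pm1$ with equal probabilities. By (9),
$$\|\pi_n\|_2^2=\bigl(1+2/n+2n^{-1-\gamma/2}+O(n^{-2})\bigr)^n.$$
The law $\nu=\nu_1$ has second moment $e^2$. So $W_2(|\pi_n|,\nu)\ge\|\pi_n\|_2-e\sim e\,n^{-\gamma/2}$. Theorem 1 is therefore sharp for $\gamma\le1/2$.
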